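\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\def\abs#1{\lvert #1\rvert}
\def\norm#1{\lVert #1\rVert}
\def\jmp#1{[[#1]]}
\def\aver#1{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Fi}{\mathcal{F}_{\mathrm{int}}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hbc}{\boldsymbol{\mathcal{H}}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\wb}{\boldsymbol{w}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\zb}{\boldsymbol{z}}
\newcommand{\nb}{\boldsymbol{n}}
\newcommand{\eb}{\boldsymbol{e}}
\newcommand{\fb}{\boldsymbol{f}}
\newcommand{\lb}{\boldsymbol{l}}
\newcommand{\rb}{\boldsymbol{r}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\dev}{\operatorname{dev}}
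\newcommand{\divT}{\operatorname{div}_{\Tc}}
\newtheorem{theo}{Theorem}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}

\title{STABILITY AND CONVERGENCE OF THE RHIE--CHOW FINITE VOLUME
DISCRETIZATION FOR INCOMPRESSIBLE FLOW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the co-located finite volume method with Rhie--Chow interpolation
for the steady Stokes and Navier--Stokes equations on regular orthogonal
meshes, Voronoi meshes among them. The interpolation uses the true diagonal of
the momentum matrix, convection included. The resulting pressure term is in
general indefinite, and the existing theory is conditional. We prove the
following. 1) In two dimensions the method is stable on all such meshes, at
every Reynolds number. 2) In three dimensions this holds if the relaxation
factor is at most $3/4$, while for each larger factor some Voronoi mesh gives a
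singular system. 3) Under a local stability condition covering these cases, the
method converges if and only if the trace-free part of an explicit mesh tensor
tends to zero in $L^2$.

For a periodic Voronoi mesh we compute the limit, which solves an equation with
a spurious viscosity. We also give a variant which converges on all regular
orthogonal meshes.
\end{abstract}

\section{Introduction}\label{sec1}

Most industrial codes for incompressible flow store velocity and pressure at
the same cell centers. Checkerboard pressures are then suppressed by the
momentum interpolation of Rhie and Chow \cite{rc83}, see \cite{fp02,bar18}.
Although this device has been in use since 1983, it is not known on which
unstructured meshes it gives a solvable, stable or convergent method.

We study these questions for the model problem
\begin{subequations}\label{eq:model}
\begin{alignat}{2}
&-\nu\Delta\ub+\beta\,\nabla\cdot(\ub\otimes\ub)+\nabla p=\fb&\quad&\text{in }\Omega,\\
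&\nabla\cdot\ub=0&&\text{in }\Omega,\\
&\ub=\boldsymbol 0&&\text{on }\partial\Omega.
\end{alignat}
\end{subequations}
Here $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz
polytope, $\nu>0$, $\fb\in L^2(\Omega)^d$, and $p$ has zero mean. The switch
$\beta\in\{0,1\}$ selects the Stokes or the Navier--Stokes equations. We write
$(\cdot,\cdot)$ for the $L^2$ product, $\norm{\cdot}_k$ for the $H^k$ norm, and
$\Vc$ for the divergence-free fields in $C_c^\infty(\Omega)^d$. A weak solution
is a divergence-free $\ub\in H_0^1(\Omega)^d$ with
\begin{equation}\label{eq:weak}
\nu(\nabla\ub,\nabla\ph)-\beta(\ub\otimes\ub,\nabla\ph)=(\fb,\ph)
\quad\text{for all }\ph\in\Vc.
\end{equation}
By density, \eqref{eq:weak} extends to all divergence-free test functions in
$H^1_0$ \cite{gr86}.

\begin{definition}\label{def:stable}
A sequence of discretizations with $h\to0$ is \emph{stable} if discrete
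solutions exist for every $\fb$, and all of them satisfy
\[
\norm{\ub_\Tc}_\Tc+\norm{p_\Tc}_0\le C\bigl(\norm{\fb}_0+\beta\norm{\fb}_0^2\bigr)
\]
with $C$ independent of $h$, where $\norm{\cdot}_\Tc$ is the discrete $H^1$
norm. It is \emph{convergent} if moreover, for every $\fb$, each $L^2$
accumulation point of the discrete velocities is a weak solution.
\end{definition}

Stable sequences are compact in $L^2$, so for $\beta=0$ this is ordinary
convergence of the velocities.

The obstacle is a sign. The Rhie--Chow term is a compact pressure Laplacian
minus a wide one, and on unstructured meshes this difference need not be
positive. For $\beta=1$ its coefficient also depends on the unknown flow.

One way around the obstacle is to change the method. Eymard, Herbin and
Latch\'e \cite{ehl06,ehl07} use a Brezzi--Pitk\"aranta term \cite{bp84}, and
with Piar a stabilization by clusters \cite{ehlp09}. These schemes have a
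convergence theory, and their authors point out that they have no counterpart
of it for Rhie--Chow stabilizations \cite{class}. Another way is to restrict
the mesh and the interpolation so that the pressure term is dissipative. This
has been studied for projection methods in \cite{tri14,san25}, where
volume-weighted interpolation and circumcentric meshes are singled out.

The closest work is that of Negrini, Parolini and Verani \cite{npv23}. They
treat the Rhie--Chow method for the Stokes problem on quasi-uniform Voronoi
meshes, in a box formulation whose boundary treatment differs from ours, and
conjecture first-order convergence. Their well-posedness and error analysis
rests on properties that are tested numerically, namely coercivity of the
pressure term and a generalized inf-sup inequality. The recent account in
\cite{cap26} still describes the theory as conditional. Separately, Green--Gauss
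gradients are known to be inconsistent on skewed meshes, and computations show
that this can destroy convergence for the Poisson problem \cite{syr17}.

Our starting point is Nordbotten's discretization of the Biot equations
\cite{nor16}. There, face unknowns are eliminated through local momentum
balances that contain the pressure. The elimination leaves a pressure term of
size $h^2$ in the mass balance. Under locally checkable conditions, this term
compensates for the defect in a weakened inf-sup inequality, as in
\cite{ver84,fs91}. The Rhie--Chow flux arises from an elimination of the same
kind, and we follow the same route. However, \cite{nor16} assumes that the new
term is coercive, and here that is false. The additional step is to show that
the viscous and convective dissipation always pays for a fixed share of the
negative part. A trace identity for convex cells bounds the rest.

This gives the following results, where $\alpha\in(0,1]$ is the
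under-relaxation factor and $\alpha=1$ is the unrelaxed method.
\begin{itemize}
\item[A)] The method is stable on all regular orthogonal meshes if $d=2$, or if
$d=3$ and $\alpha\le3/4$ (Theorem~\ref{thm} and Lemma~\ref{lem:cond}). The
latter range contains the customary value $0.7$.
\item[B)] The number $3/4$ is sharp (Proposition~\ref{prop:sing}).
\item[C)] Convergence is equivalent to $\norm{\dev E}_0\to0$ for an explicit
tensor $E$ (Theorem~\ref{thm}). For Stokes flow the error has matching upper
and lower bounds (Lemma~\ref{lem:err}).
\item[D)] On a periodic Voronoi mesh the pressure term is indefinite and the
limit is wrong for every nonzero flow (Proposition~\ref{prop:hom}). A variant
with corrected interpolation converges on all regular orthogonal meshes
(Corollary~\ref{cor:fix}).
\end{itemize}

We note three restrictions. The flow is steady. The meshes are orthogonal and,
for estimates uniform in $h$, quasi-uniform. The pressure gradient is the
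negative transpose of the divergence, which on Voronoi meshes is automatic for
the usual linear interpolation.

Section~\ref{sec2} fixes the discrete setting. The method is defined in
Sections~\ref{sec3} and~\ref{sec4} and analyzed in Section~\ref{sec5}.
Section~\ref{sec6} contains the examples, and Section~\ref{sec7} concludes.

\section{Discrete functional framework}\label{sec2}

The setting is that of \cite{egh00}. Constants $c,C>0$ may depend on $\Omega$,
$\nu$ and the parameters $\kappa,R,\alpha,\gamma$ introduced below, but not on
$h$ or on the data. We write $\simeq$ for two-sided bounds with such constants.

\subsection{Finite volume mesh}\label{sec2.1}

Let $\Tc$ be a partition of $\Omega$ into at least two convex polytopes $K$, of
measure $m_K$ and diameter at most $h\le\operatorname{diam}\Omega$.
\begin{itemize}
\item The set of faces is $\Fc$, and $\Fc_K$ are the faces of $K$. An interior
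face $\sigma=K|L\in\Fi$ is the common boundary of two cells. A boundary face is
the intersection of $\partial K$ with a side of $\Omega$. A face has measure
$m_\sigma>0$, centroid $\xb_\sigma$ and outward normal $\nb_{K,\sigma}$.
\item Each cell has an interior center $\xb_K$, at distance $d_{K,\sigma}$ from
the hyperplane of $\sigma$. We set $d_\sigma=d_{K,\sigma}+d_{L,\sigma}$ for
$\sigma=K|L$, $d_\sigma=d_{K,\sigma}$ on the boundary, and
$\tau_\sigma=m_\sigma/d_\sigma$.
\item The mesh is \emph{orthogonal}: $\xb_L-\xb_K=d_\sigma\nb_{K,\sigma}$ for
$\sigma=K|L$.
\item The mesh is \emph{regular}: $d_{K,\sigma}\ge\kappa h$ for all $K$ and
$\sigma\in\Fc_K$.
\end{itemize}
Each single orthogonal mesh is regular for some $\kappa>0$, and arbitrarily
small faces are allowed. Regularity gives $m_K\simeq h^d$, $d_\sigma\simeq h$
and $\sum_{\Fc_K}\tau_\sigma\simeq h^{d-2}$. The divergence theorem gives
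\begin{equation}\label{eq:geom}
\begin{gathered}
\sum_{\Fc_K}m_\sigma\nb_{K,\sigma}=\boldsymbol0,\qquad
\sum_{\Fc_K}m_\sigma d_{K,\sigma}=d\,m_K,\\
\sum_{\Fc_K}m_\sigma\nb_{K,\sigma}\otimes(\xb_\sigma-\xb_K)=m_K\Id .
\end{gathered}
\end{equation}

\subsection{Discrete variables and norms}\label{sec2.2}

Let $\Hc$ be the cell-wise constant functions, $\Hc_0$ those with zero mean,
and $\Hbc=\Hc^d$. For each face we fix an adjacent cell $K$, call the other one
$L$, and set $\nb_\sigma=\nb_{K,\sigma}$ and $\jmp{v}_\sigma=v_L-v_K$. On the
boundary we use $v_L=0$. Define
\[
[\ub,\vb]_\Tc=\sum_{\Fc}\tau_\sigma\jmp{\ub}_\sigma\cdot\jmp{\vb}_\sigma,\qquad
\norm{\vb}_\Tc^2=[\vb,\vb]_\Tc,\qquad
\abs{q}_\Tc^2=\sum_{\Fi}\tau_\sigma\jmp{q}_\sigma^2 .
\]
The operator $\Pi$ takes point values at the centers and $P$ takes cell
averages. We use the following standard facts \cite{egh00,egh10}.
\begin{itemize}
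\item Sobolev and inverse inequalities:
\begin{equation}\label{eq:sob}
\norm{\vb}_{L^6}+h^{1/2}\norm{\vb}_{L^\infty}\le C\norm{\vb}_\Tc,\qquad
h\abs{q}_\Tc\le C\norm{q}_0 .
\end{equation}
\item Compactness: if $h\to0$ and $\norm{\vb}_\Tc$ is bounded, a subsequence
converges in $L^2$ to an element of $H_0^1(\Omega)^d$.
\item Trace inequality: $h\norm{g}^2_{L^2(\partial K)}\le
C(\norm{g}^2_{L^2(K)}+h^2\norm{\nabla g}^2_{L^2(K)})$. With the Poincar\'e
inequality on $K$, this gives for $g\in H^1(\Omega)$
\begin{equation}\label{eq:trace}
\sum_K\norm{g-(Pg)_K}^2_{L^2(\partial K)}\le Ch\norm{g}_1^2,\qquad
\abs{Pg}_\Tc\le C\norm{g}_1,
\end{equation}
and $\norm{Pg}_\Tc\le C\norm{g}_1$ if $g\in H_0^1(\Omega)$.
\end{itemize}

\begin{definition}\label{def:w}
A \emph{face interpolation} is a rule
$\aver{v}_\sigma=\sum_M\omega_{\sigma,M}v_M$, $\sigma\in\Fi$, such that for some
$R\ge1$
\[
\sum_M\omega_{\sigma,M}=1,\qquad\sum_M\abs{\omega_{\sigma,M}}\le R,\qquad
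\omega_{\sigma,M}=0\ \text{ if }\abs{\xb_M-\xb_\sigma}>Rh.
\]
The \emph{standard weights} are $\omega_{\sigma,M}=d_{M,\sigma}/d_\sigma$ for
the two cells adjacent to $\sigma$, and zero otherwise.
\end{definition}

On a Voronoi mesh the nonzero standard weights equal $1/2$.

\begin{lemma}\label{lem:int}
For all $\vb\in\Hbc$,
\[
\sum_K\sum_{\sigma\in\Fc_K\cap\Fi}\tau_\sigma\abs{\aver{\vb}_\sigma-\vb_K}^2\le C\norm{\vb}_\Tc^2 .
\]
\end{lemma}

\begin{proof}
Extend $\vb$ by zero and let $\abs{\xi}\le(R+3)h$. For almost every $\xb$ the
segment $[\xb,\xb+\xi]$ crosses a bounded number of faces. The set of $\xb$ for
which it crosses $\sigma$ has measure at most $m_\sigma\abs{\xi}$. Hence
$\norm{\vb(\cdot+\xi)-\vb}^2_{L^2(\R^d)}\le Ch^2\norm{\vb}_\Tc^2$. The sum in
the lemma is at most
\[
Ch^{d-2}\!\!\sum_{\abs{\xb_M-\xb_K}\le(R+1)h}\!\!\abs{\vb_M-\vb_K}^2
\le Ch^{-d-2}\int_{\abs{\xi}\le(R+3)h}\norm{\vb(\cdot+\xi)-\vb}^2_{L^2(\R^d)}\,d\xi ,
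\]
and the claim follows.
\end{proof}

\section{Co-located FV discretization of the momentum balance}\label{sec3}

\subsection{Method formulation}\label{sec3.1}

The integrated pressure gradient and the divergence are
\[
G_Kq=\sum_{\sigma\in\Fi}\omega_{\sigma,K}m_\sigma\jmp{q}_\sigma\nb_\sigma,\qquad
(\divT\vb)_K=\frac1{m_K}\sum_{\Fc_K\cap\Fi}m_\sigma\aver{\vb}_\sigma\cdot\nb_{K,\sigma}.
\]
For the standard weights, $G_Kq$ is the Green--Gauss formula
$\sum_{\Fc_K}m_\sigma q_\sigma\nb_{K,\sigma}$, where $q_\sigma$ is interpolated
linearly between the centers and $q_\sigma=q_K$ at walls. The coupling form is
\[
b(\vb,q)=\sum_K\vb_K\cdot G_Kq
=\sum_{\Fi}m_\sigma\jmp{q}_\sigma\aver{\vb}_\sigma\cdot\nb_\sigma=-(q,\divT\vb).
\]
The first identity in \eqref{eq:geom} allows us to rewrite it as
\begin{equation}\label{eq:b}
b(\vb,q)=\sum_{\Fi}m_\sigma\jmp{q}_\sigma(\aver{\vb}_\sigma-\vb_L)\cdot\nb_\sigma
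-\sum_{\Fc}m_\sigma q_K\jmp{\vb}_\sigma\cdot\nb_\sigma .
\end{equation}
By Lemma~\ref{lem:int} and \eqref{eq:sob}, it follows that
$\abs{b(\vb,q)}\le C\norm{\vb}_\Tc\norm{q}_0$.

A flux $W$ assigns to each face a number $W_\sigma$, oriented along
$\nb_\sigma$ and zero on $\partial\Omega$. Its outward value is
$W_{K,\sigma}=W_\sigma\,\nb_\sigma\cdot\nb_{K,\sigma}$. Let $Z$ be the space of
fluxes with $\sum_{\Fc_K}W_{K,\sigma}=0$ for all $K$. For $W\in Z$, and with
$t^\pm=\max(\pm t,0)$, the upwind momentum operator is
\begin{equation}\label{eq:A}
(\mathsf A_W\vb)_K=A_K\vb_K-\sum_{\sigma=K|L}(\nu\tau_\sigma+W^-_{K,\sigma})\vb_L,\qquad
A_K=\sum_{\Fc_K}(\nu\tau_\sigma+W^+_{K,\sigma}).
\end{equation}
Its bilinear form is
\begin{equation}\label{eq:a}
a_W(\ub,\vb)=\sum_K(\mathsf A_W\ub)_K\cdot\vb_K
=\nu[\ub,\vb]_\Tc-\sum_{\Fi}W_\sigma\ub^{\rm up}_\sigma\cdot\jmp{\vb}_\sigma ,
\end{equation}
where $\ub_\sigma^{\rm up}$ is the upwind value. The momentum balance reads
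$(\mathsf A_W\ub)_K+G_Kp=\int_K\fb$.

\subsection{Two mesh tensors}\label{sec3.2}

Stability and consistency will be governed, respectively, by
\begin{align}
M_K&=\frac1{m_K}\sum_{\sigma\in\Fi}\abs{\omega_{\sigma,K}}\,m_\sigma d_\sigma\,\nb_\sigma\otimes\nb_\sigma,
\qquad\Lambda=\max_K\lambda_{\max}(M_K),\label{eq:M}\\
E_K&=\frac1{m_K}\sum_{\Fc_K\cap\Fi}m_\sigma\,\nb_{K,\sigma}\otimes(\aver{\xb}_\sigma-\xb_\sigma).\label{eq:E}
\end{align}
Both are local, purely geometric, and bounded in terms of $\kappa$ and $R$. We
regard $E$ as a cell-wise constant function and write
$\dev E=E-d^{-1}(\operatorname{tr}E)\Id$. For a Voronoi cell without boundary
faces and the standard weights, \eqref{eq:geom} gives
\begin{equation}\label{eq:EM}
E_K=M_K-\Id .
\end{equation}

\section{Local problems and cell-centered discretization}\label{sec4}

\subsection{Local problems}\label{sec4.1}

Under-relaxation replaces the diagonal $A_K$ by $A_K/\alpha$ and moves the
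difference to the right-hand side. Solving the balance of cell $K$ for its own
velocity then gives
\[
\ub_K=\hat\ub_K-\alpha D_K\frac{G_Kp}{m_K},\qquad D_K=\frac{m_K}{A_K},
\]
where $\hat\ub_K$ collects all terms except the pressure. Rhie and Chow impose
the same local balance on each interior face, with the pressure difference
across that face:
\[
\frac{F_\sigma}{m_\sigma}=\aver{\hat\ub}_\sigma\cdot\nb_\sigma-\alpha D_\sigma\frac{\jmp{p}_\sigma}{d_\sigma},
\qquad D_\sigma=\sum_K\abs{\omega_{\sigma,K}}D_K .
\]
Eliminating $\hat\ub$ expresses the mass flux through cell values:
\begin{equation}\label{eq:F}
\begin{gathered}
F_\sigma=m_\sigma\aver{\ub}_\sigma\cdot\nb_\sigma+\Phi_\sigma(p),\\
\Phi_\sigma(p)=\alpha m_\sigma\sum_K\omega_{\sigma,K}\frac{G_Kp}{A_K}\cdot\nb_\sigma
-\alpha\tau_\sigma D_\sigma\jmp{p}_\sigma .
\end{gathered}
\end{equation}
The map $\Phi$ is the response of the face unknowns to the pressure, and
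corresponds to the operator $\Pi_{FV}^{\ub,p}$ of \cite{nor16}. The solution
depends on $\alpha$. Codes that remove this dependence as in \cite{maj88}
correspond to $\alpha=1$.

\subsection{Cell-centered discretization}\label{sec4.2}

For families of cell vectors let
$(\rb,\rb')_*=\sum_K\rb_K\cdot\rb'_K/A_K$, with norm $\norm{\cdot}_*$. This
product depends on $W$. Define the symmetric forms
\begin{equation}\label{eq:s}
\ell_W(p,q)=\sum_{\Fi}\tau_\sigma D_\sigma\jmp{p}_\sigma\jmp{q}_\sigma,\qquad
s_W(p,q)=\alpha\,\ell_W(p,q)-\alpha\,(Gp,Gq)_* .
\end{equation}
Then $\sum_{\Fi}F_\sigma\jmp{q}_\sigma=b(\ub,q)-s_W(p,q)$, and mass conservation
$F\in Z$ means that this vanishes for all $q$.

\begin{definition}\label{def:RC}
For $W\in Z$, the \emph{linearized problem} is to find
$(\ub,p)\in\Hbc\times\Hc_0$ such that
\begin{subequations}\label{eq:RC}
\begin{alignat}{2}
a_W(\ub,\vb)+b(\vb,p)&=(\fb,\vb)&\quad&\text{for all }\vb\in\Hbc,\\
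b(\ub,q)-s_W(p,q)&=0&&\text{for all }q\in\Hc .
\end{alignat}
\end{subequations}
The \emph{Rhie--Chow discretization} of \eqref{eq:model} consists of
\eqref{eq:RC}, \eqref{eq:F} and $W=\beta F$.
\end{definition}

The subscript $0$ on $a$, $\ell$ and $s$ refers to $W=0$.

\section{Convergence}\label{sec5}

We first bound the negative part of $s_W$ in two ways, by the momentum operator
and by $\ell_W$. Together these bounds give stability. We then identify the
limit of the scheme.

\subsection{Stability of the momentum operator}\label{sec5.1}

\begin{lemma}\label{lem:jac}
For all $W\in Z$ and $\vb\in\Hbc$,
\[
a_W(\vb,\vb)\ge\nu\norm{\vb}_\Tc^2\qquad\text{and}\qquad
a_W(\vb,\vb)\ge\tfrac12\norm{\mathsf A_W\vb}_*^2 .
\]
\end{lemma}

\begin{proof}
Since $W\in Z$, the convective part of $a_W(\vb,\vb)$ equals
$\frac12\sum\abs{W_\sigma}\abs{\jmp{\vb}_\sigma}^2$. This gives the first bound.

Write \eqref{eq:A} as $A_K\vb_K-(N\vb)_K$ with $(N\vb)_K=\sum_Lc_{KL}\vb_L$ and
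$c_{KL}\ge0$. We have $\sum_{\Fc_K}W^-_{K,\sigma}=\sum_{\Fc_K}W^+_{K,\sigma}$
and $W^-_{K,\sigma}=W^+_{L,\sigma}$. Hence $\sum_Lc_{KL}\le A_K$ and
$\sum_Kc_{KL}\le A_L$. The Cauchy--Schwarz inequality then gives
\[
\norm{N\vb}_*^2\le\sum_K\sum_Lc_{KL}\abs{\vb_L}^2\le\sum_LA_L\abs{\vb_L}^2 .
\]
Therefore
\[
\norm{\mathsf A_W\vb}_*^2=\sum_KA_K\abs{\vb_K}^2-2\sum_K(N\vb)_K\cdot\vb_K+\norm{N\vb}_*^2
\le2a_W(\vb,\vb).
\]
\end{proof}

The last step is the familiar fact that the identity minus a nonexpansive map
is $\frac12$-cocoercive. What matters here is that the constant $\frac12$ does
not depend on the mesh or the flow.

\subsection{Properties of the Rhie--Chow term}\label{sec5.2}

\begin{lemma}\label{lem:s}
For all $W\in Z$ and $p,q\in\Hc$,
\begin{gather}
\norm{Gq}_*^2\le\Lambda\,\ell_W(q,q),\label{eq:Lam}\\
\ell_W(q,q)\le\ell_0(q,q)\simeq h^2\abs{q}_\Tc^2,\qquad
\abs{s_W(p,q)}\le Ch^2\abs{p}_\Tc\abs{q}_\Tc,\label{eq:sb}\\
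\sum_{\Fi}\tau_\sigma^{-1}\Phi_\sigma(q)^2\le Ch^2\ell_W(q,q).\label{eq:Phi}
\end{gather}
\end{lemma}

\begin{proof}
For a unit vector $\eb$, the Cauchy--Schwarz inequality gives
\[
(\eb\cdot G_Kq)^2\le m_K(\eb\cdot M_K\eb)\sum_\sigma\abs{\omega_{\sigma,K}}\tau_\sigma\jmp{q}_\sigma^2 .
\]
Maximize over $\eb$, divide by $A_K$ and sum over $K$ to get \eqref{eq:Lam}.
Next, $D_K$ is largest for $W=0$, where $D_K\simeq h^2$. This and
\eqref{eq:Lam} give \eqref{eq:sb}. The left-hand side of \eqref{eq:Phi} is at
most
\[
C\sum_KD_K\frac{\abs{G_Kq}^2}{A_K}+C\sum_{\Fi}\tau_\sigma D_\sigma^2\jmp{q}_\sigma^2 ,
\]
and both terms are bounded by $Ch^2\ell_W(q,q)$.
\end{proof}

Thus $s_W\ge0$ when $\Lambda\le1$. For the standard weights this is very
restrictive, since $M_K$ has trace $d$ on interior cells and would have to be
the identity, compare \cite{san25}. We need much less.

\begin{condition}\label{conA}
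There is $\gamma>0$ such that
$\ \dfrac1{2\alpha}+\dfrac1\Lambda\ge1+\gamma$.
\end{condition}

\begin{lemma}\label{lem:cond}
Condition~\ref{conA} holds, with $\gamma$ depending only on $d$, $\kappa$ and
$R$, in each of the following cases:
\begin{itemize}
\item[(i)] standard weights, $d=2$ and $\alpha\le1$;
\item[(ii)] standard weights, $d=3$ and $\alpha\le3/4$;
\item[(iii)] any face interpolation and $\alpha\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Case (iii) follows from $\Lambda\le C$. For the standard weights,
\[
M_K\le\widetilde M_K:=\frac1{m_K}\sum_{\Fc_K}m_\sigma d_{K,\sigma}\,\nb_\sigma\otimes\nb_\sigma,
\qquad\operatorname{tr}\widetilde M_K=d,
\]
by \eqref{eq:geom}. For a unit vector $\eb$, \eqref{eq:geom} and regularity give
\begin{align*}
m_K^2&=\Bigl(\sum_{\Fc_K}m_\sigma(\nb_{K,\sigma}\cdot\eb)\,(\xb_\sigma-\xb_K)\cdot\eb\Bigr)^2\\
&\le m_K(\eb\cdot\widetilde M_K\eb)\sum_{\Fc_K}\frac{m_\sigma h^2}{d_{K,\sigma}}
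\le\frac{d\,m_K^2}{\kappa^2}\,\eb\cdot\widetilde M_K\eb .
\end{align*}
All eigenvalues of $\widetilde M_K$ are therefore at least $\kappa^2/d$, so
$\Lambda\le d-\kappa^2/d$. In cases (i) and (ii) we have
$1/(2\alpha)\ge1-1/d$, and we may take $\gamma=\kappa^2/d^3$.
\end{proof}

\subsection{Stability of the coupled system}\label{sec5.3}

Condition~\ref{conA} is assumed in the rest of Section~\ref{sec5}. The next
lemma replaces coercivity of $s_W$. It says that the total energy is coercive
on pairs that nearly satisfy the momentum balance.

\begin{lemma}\label{lem:key}
Let $W\in Z$, $(\vb,q)\in\Hbc\times\Hc$ and $\rb=\mathsf A_W\vb+Gq$. Then
\begin{equation}\label{eq:key}
\gamma\bigl(a_W(\vb,\vb)+\alpha\ell_W(q,q)\bigr)
\le(2+\gamma)\bigl(a_W(\vb,\vb)+s_W(q,q)\bigr)+\frac{\norm{\rb}_*^2}{\gamma\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=a_W(\vb,\vb)+\alpha\ell_W(q,q)$ and $g=\norm{Gq}_*$. By
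Lemma~\ref{lem:jac},
\[
a_W(\vb,\vb)\ge\tfrac12\norm{\rb-Gq}_*^2\ge\tfrac12g^2-g\norm{\rb}_* .
\]
By \eqref{eq:Lam}, Condition~\ref{conA} and Young's inequality,
\[
X\ge\Bigl(\frac1{2\alpha}+\frac1\Lambda\Bigr)\alpha g^2-g\norm{\rb}_*
\ge\Bigl(1+\frac\gamma2\Bigr)\alpha g^2-\frac{\norm{\rb}_*^2}{2\gamma\alpha}.
\]
Hence $(2+\gamma)(X-\alpha g^2)\ge\gamma X-\norm{\rb}_*^2/(\gamma\alpha)$. This
is \eqref{eq:key}, because $X-\alpha g^2=a_W(\vb,\vb)+s_W(q,q)$.
\end{proof}

\begin{lemma}\label{lem:ex}
For every $W\in Z$ the linearized problem has a unique solution, and
\begin{equation}\label{eq:en}
\nu\norm{\ub}_\Tc^2+\alpha\ell_W(p,p)\le C\nu^{-1}\norm{\fb}_0^2
\end{equation}
with $C$ independent of $W$ and $\nu$. The Rhie--Chow discretization has at
least one solution.
\end{lemma}

\begin{proof}
Testing \eqref{eq:RC} with $(\ub,p)$ gives $a_W(\ub,\ub)+s_W(p,p)=(\fb,\ub)$. In
Lemma~\ref{lem:key} we have $\rb_K=\int_K\fb$, so
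\[
\norm{\rb}_*^2\le\max_KD_K\,\norm{\fb}_0^2\le Ch^2\nu^{-1}\norm{\fb}_0^2 .
\]
Now \eqref{eq:en} follows from \eqref{eq:key}, Lemma~\ref{lem:jac} and
\eqref{eq:sob}. For $\fb=\boldsymbol0$ it forces $\ub=\boldsymbol0$ and a
constant $p$, so $p=0$. The second equation of \eqref{eq:RC} is trivial for
constant $q$. The system is therefore square, and hence invertible.

The map $W\mapsto\beta F$ takes $Z$ continuously into itself. Its range is
bounded, by \eqref{eq:en} and \eqref{eq:Phi}. Brouwer's theorem provides a fixed
point.
\end{proof}

To control the pressure in $L^2$ we use the weakened inf-sup inequality of
\cite{ver84,fs91}. The finite volume version below is adapted from
\cite{ehl07,nor16}.

\begin{lemma}\label{lem:lbb}
For all $q\in\Hc_0$,
\[
c\norm{q}_0\le\sup_{\vb\in\Hbc\setminus\{\boldsymbol0\}}\frac{b(\vb,q)}{\norm{\vb}_\Tc}+h\abs{q}_\Tc .
\]
\end{lemma}

\begin{proof}
There is $\wb\in H_0^1(\Omega)^d$ with $\nabla\cdot\wb=-q$ and
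$\norm{\wb}_1\le C\norm{q}_0$ \cite{gr86}. Then $\vb=P\wb$ satisfies
$\norm{\vb}_\Tc\le C\norm{q}_0$, and
\[
\norm{q}_0^2=\sum_{\Fi}\jmp{q}_\sigma\int_\sigma\wb\cdot\nb_\sigma
=b(\vb,q)+\sum_{\Fi}\jmp{q}_\sigma\int_\sigma(\wb-\aver{\vb}_\sigma)\cdot\nb_\sigma .
\]
Write $\wb-\aver{\vb}_\sigma=(\wb-\vb_K)+(\vb_K-\aver{\vb}_\sigma)$. By
\eqref{eq:trace} and Lemma~\ref{lem:int}, the last sum is at most
$Ch\abs{q}_\Tc\norm{\wb}_1$.
\end{proof}

For $q\in\Hc$, define $\zb(q)\in\Hbc$ by $a_0(\zb(q),\vb)=b(\vb,q)$ for all
$\vb$. The Schur complement of the Stokes system is the symmetric form
\[
\Sigma(p,q)=a_0(\zb(p),\zb(q))+s_0(p,q).
\]

\begin{lemma}\label{lem:stokes}
We have $\Sigma(q,q)\simeq\norm{q}_0^2$ on $\Hc_0$. Moreover, let
$(\eb,\pi)\in\Hbc\times\Hc_0$ satisfy
\[
a_0(\eb,\vb)+b(\vb,\pi)=r(\vb),\qquad b(\eb,q)-s_0(\pi,q)=\rho(q)
\]
for all $(\vb,q)$. Let $\norm{r}$ and $\norm{\rho}$ be the norms dual to
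$\norm{\cdot}_\Tc$ and $\norm{\cdot}_0$. Then
\begin{equation}\label{eq:schur}
\Sigma(\pi,q)=r(\zb(q))-\rho(q),\qquad
\norm{\eb}_\Tc+\norm{\pi}_0\le C(\norm{r}+\norm{\rho}).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $W=0$ and $\vb=-\zb(q)$, for which
$\rb=\boldsymbol0$. With \eqref{eq:sb} this gives
\[
\Sigma(q,q)\ge c\bigl(\norm{\zb(q)}_\Tc^2+h^2\abs{q}_\Tc^2\bigr).
\]
The supremum in Lemma~\ref{lem:lbb} equals $\nu\norm{\zb(q)}_\Tc$, so the lower
bound follows. The upper bound follows from
$\norm{\zb(q)}_\Tc\le C\norm{q}_0$, \eqref{eq:sb} and \eqref{eq:sob}.

Taking $\vb=\zb(q)$ in the first equation and subtracting the second gives the
identity in \eqref{eq:schur}. The choice $q=\pi$ bounds $\pi$, and the first
equation then bounds $\eb$.
\end{proof}

The nonlinear scheme is a controlled perturbation of the linear one.

\begin{lemma}\label{lem:ns}
Let $(\ub,p,F)$ solve the Rhie--Chow discretization with $\beta=1$. Then for all
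$(\vb,q)\in\Hbc\times\Hc$
\begin{align}
\abs{a_F(\ub,\vb)-a_0(\ub,\vb)}&\le C\norm{\fb}_0^2\norm{\vb}_\Tc,\label{eq:p1}\\
\abs{s_F(p,q)-s_0(p,q)}&\le Ch^{1/2}\norm{\fb}_0^2\norm{q}_0 .\label{eq:p2}
\end{align}
If $(\ub^S,p^S)$ is the solution for $\beta=0$ with the same force, then
\begin{equation}\label{eq:p3}
\norm{\ub-\ub^S}_\Tc+\norm{p-p^S}_0\le C\norm{\fb}_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:en}, \eqref{eq:sob} and \eqref{eq:Phi},
\begin{equation}\label{eq:apr}
\norm{\ub}_{L^4}+h^{1/2}\norm{\ub}_{L^\infty}
+h^{-1}\Bigl(\sum_{\Fi}\tau_\sigma^{-1}\Phi_\sigma(p)^2\Bigr)^{1/2}\le C\norm{\fb}_0 .
\end{equation}
Using \eqref{eq:F}, we obtain
\[
\sum_{\Fi}\tau_\sigma^{-1}F_\sigma^2\abs{\ub_\sigma^{\rm up}}^2
\le C\norm{\ub}_{L^4}^4+C\norm{\ub}_{L^\infty}^2\sum_{\Fi}\tau_\sigma^{-1}\Phi_\sigma(p)^2
\le C\norm{\fb}_0^4 .
\]
Together with \eqref{eq:a} this gives \eqref{eq:p1}.

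Let $A_K^0\simeq h^{d-2}$ be the diagonal for $W=0$. By \eqref{eq:apr}, and since
$d\le3$,
\[
0\le A_K-A_K^0\le\sum_{\Fc_K}\abs{F_\sigma}\le C(h^{d-3/2}+h^{d/2})\norm{\fb}_0
\le\varepsilon A_K^0,\qquad\varepsilon=Ch^{1/2}\norm{\fb}_0 .
\]
Thus $0\le1/A_K^0-1/A_K\le\varepsilon/A_K$. By \eqref{eq:s} and \eqref{eq:Lam},
the left-hand side of \eqref{eq:p2} is at most
$C\varepsilon\,\ell_F(p,p)^{1/2}\ell_F(q,q)^{1/2}$. Now \eqref{eq:en},
\eqref{eq:sb} and \eqref{eq:sob} give \eqref{eq:p2}. Finally, \eqref{eq:p3} is
Lemma~\ref{lem:stokes} applied to the difference of the two solutions.
\end{proof}

\subsection{Consistency and compactness results}\label{sec5.4}

We use the convention $(\nabla\ub)_{ij}=\partial_ju_i$.

\begin{lemma}\label{lem:cons}
Let $\ub\in(H^2\cap H_0^1)^d$, $g\in H^1$ and $\vb\in\Hbc$. Then
\begin{align}
\abs{[\Pi\ub,\vb]_\Tc+(\Delta\ub,\vb)}&\le Ch\norm{\ub}_2\norm{\vb}_\Tc,\label{eq:c1}\\
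\abs{b(\vb,Pg)-(\nabla g,\vb)}&\le Ch\norm{g}_1\norm{\vb}_\Tc,\label{eq:c2}\\
\norm{\divT\Pi\ub-\nabla\cdot\ub-E:\nabla\ub}_0&\le Ch\norm{\ub}_2 .\label{eq:c3}
\end{align}
Moreover, $\norm{\Pi\ub}_\Tc+h^{-1}\norm{\ub-\Pi\ub}_0\le C\norm{\ub}_2$.
\end{lemma}

\begin{proof}
Extend $\ub$ boundedly to $H^2(\R^d)^d$. The balls $B_K=B(\xb_K,(R+2)h)$ have
bounded overlap. By the Bramble--Hilbert lemma and the trace inequality, there
is an affine $\lb$ such that $\wb=\ub-\lb$ satisfies
\begin{equation}\label{eq:bh}
h^{d/2-2}\norm{\wb}_{L^\infty(B_K)}+h^{-1}\norm{\nabla\wb}_{L^2(K)}
+h^{-1/2}\norm{\nabla\wb}_{L^2(\partial K)}\le C\abs{\ub}_{H^2(B_K)} .
\end{equation}
This already gives the bound for $\ub-\Pi\ub$.

The expression in \eqref{eq:c1} equals
$\sum_\Fc\rb_\sigma\cdot\jmp{\vb}_\sigma$, where
$\rb_\sigma=\tau_\sigma\jmp{\Pi\ub}_\sigma-\int_\sigma(\nabla\ub)\nb_\sigma$. On
interior faces $\lb$ contributes nothing to $\rb_\sigma$, by orthogonality. On a
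boundary face it contributes $-\tau_\sigma\lb(\yb)$, where
$\yb=\xb_K+d_\sigma\nb_\sigma$ lies in the hyperplane of the side
$\Gamma\supset\sigma$ of $\Omega$. The set $\Gamma\cap B_K$ contains a
$(d-1)$-ball of radius $ch$, on which $\lb=-\wb$. Hence
$\abs{\lb(\yb)}\le C\norm{\wb}_{L^\infty(B_K)}$. Now \eqref{eq:bh} gives
\[
\sum_{\Fc_K}\tau_\sigma^{-1}\abs{\rb_\sigma}^2\le Ch^2\abs{\ub}^2_{H^2(B_K)},
\]
and \eqref{eq:c1} follows. The choice $\vb=\Pi\ub$ bounds $\norm{\Pi\ub}_\Tc$.

By \eqref{eq:b}, the expression in \eqref{eq:c2} equals
\[
\sum_{\Fi}m_\sigma\jmp{Pg}_\sigma(\aver{\vb}_\sigma-\vb_L)\cdot\nb_\sigma
+\sum_{\Fc}\jmp{\vb}_\sigma\cdot\nb_\sigma\int_\sigma\bigl(g-(Pg)_K\bigr).
\]
Lemma~\ref{lem:int} and \eqref{eq:trace} bound both sums.

Finally, since $\ub$ vanishes on $\partial\Omega$,
\[
\int_K(\divT\Pi\ub-\nabla\cdot\ub)
=\sum_{\Fc_K\cap\Fi}\int_\sigma(\aver{\Pi\ub}_\sigma-\ub)\cdot\nb_{K,\sigma}.
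\]
Here $\lb$ contributes exactly $m_KE_K:\nabla\lb$, and $\wb$ contributes at most
$Ch^{d-1}\norm{\wb}_{L^\infty(B_K)}$. We replace $\nabla\lb$ by $\nabla\ub$, and
$P\nabla\cdot\ub$ by $\nabla\cdot\ub$, using \eqref{eq:bh}. This proves
\eqref{eq:c3}.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $(\ub_n,p_n)$ be Rhie--Chow solutions for a fixed $\fb$ on meshes with
$h_n\to0$ and fixed $\kappa,R,\alpha,\gamma$. Then $(\ub_n)$ is relatively
compact in $L^2$. If $\ub_n\to\ub$ along a subsequence, then
$\ub\in H_0^1(\Omega)^d$ and $\nabla\cdot\ub=0$. Along this subsequence, for all
$\ph\in\Vc$,
\begin{equation}\label{eq:lim}
\nu(\nabla\ub,\nabla\ph)-\beta(\ub\otimes\ub,\nabla\ph)-(\fb,\ph)
=\lim_n\,(p_n,E_n:\nabla\ph).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:stokes} and~\ref{lem:ns}, $\norm{\ub_n}_\Tc$ and
$\norm{p_n}_0$ are bounded. This gives compactness and $\ub\in H^1_0$. By
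\eqref{eq:p2},
\begin{equation}\label{eq:mass}
\abs{b(\ub_n,q)-s_0(p_n,q)}\le Ch_n^{1/2}\norm{\fb}_0^2\norm{q}_0
\quad\text{for all }q\in\Hc .
\end{equation}
Take $q=Pg$ with $g$ smooth. Then $s_0(p_n,Pg)=O(h_n)$ by \eqref{eq:sb}, and
\eqref{eq:c2} gives $(\ub,\nabla g)=0$. Thus $\nabla\cdot\ub=0$.

Now test the momentum balance with $\Pi\ph$. By \eqref{eq:c1}, the viscous term
tends to $\nu(\nabla\ub,\nabla\ph)$. By \eqref{eq:c3},
$b(\Pi\ph,p_n)=-(p_n,E_n:\nabla\ph)+O(h_n)$.

It remains to treat the convective term
$-\sum F_\sigma\ub_{n,\sigma}^{\rm up}\cdot\jmp{\Pi\ph}_\sigma$. By
\eqref{eq:apr}, the part containing $\Phi$ is $O(h_n^{1/2})$. Let the diamond of
$\sigma$ be the union of the cones with base $\sigma$ and apex at an adjacent
center. It has measure $m_\sigma d_\sigma/d$, and the diamonds partition
$\Omega$. The remaining part of the convective term equals
$-(\ub_n'\otimes\ub_n'',\nabla_n\ph)$, where on the diamond of an interior face
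\[
\ub_n'=\ub_{n,\sigma}^{\rm up},\qquad\ub_n''=\aver{\ub_n}_\sigma,\qquad
\nabla_n\ph=\frac d{d_\sigma}\jmp{\Pi\ph}_\sigma\otimes\nb_\sigma .
\]
On boundary diamonds we put $\ub_n'=\ub_n''=\ub_n$ and $\nabla_n\ph=0$. By
Lemma~\ref{lem:int}, $\ub_n'$ and $\ub_n''$ tend to $\ub$ in $L^2$. The fields
$\nabla_n\ph$ are uniformly bounded. For a smooth matrix field $\Psi$ and large
$n$,
\[
(\Psi,\nabla_n\ph)=\sum_\Fc\jmp{\Pi\ph}_\sigma\cdot\int_\sigma\Psi\nb_\sigma+O(h_n)
=-(\nabla\cdot\Psi,\Pi\ph)+O(h_n).
\]
So $\nabla_n\ph\to\nabla\ph$ weakly-$*$ in $L^\infty$, and the convective term
tends to $-(\ub\otimes\ub,\nabla\ph)$.
\end{proof}

\subsection{Convergence}\label{sec5.5}

The right-hand side of \eqref{eq:lim} is a product of two oscillating factors.
The next lemma shows that they are correlated, so that the product does not
average out.

\begin{lemma}\label{lem:err}
Let $\beta=0$, let $(\ub,p)\in(H^2)^d\times H^1$ solve \eqref{eq:model}, and let
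$(\ub_\Tc,p_\Tc)$ be the discrete solution. Put
$\Nc=\norm{\ub}_2+\norm{p}_1$ and $\eta=\norm{E:\nabla\ub}_0$. Then
\begin{gather}
c\eta-Ch\Nc\le\norm{p_\Tc-p}_0,\qquad
\norm{\ub_\Tc-\Pi\ub}_\Tc+\norm{p_\Tc-p}_0\le C(\eta+h\Nc),\label{eq:e1}\\
c\eta^2-Ch\Nc^2\le(\fb,\ub-\ub_\Tc)\le C\eta^2+Ch\Nc^2 .\label{eq:e2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eb=\ub_\Tc-\Pi\ub$, $\pi=p_\Tc-Pp$ and $\delta=\divT\Pi\ub\in\Hc_0$. The
pair $(\eb,\pi)$ satisfies the system of Lemma~\ref{lem:stokes} with
\[
r(\vb)=(\fb,\vb)-a_0(\Pi\ub,\vb)-b(\vb,Pp),\qquad
\rho(q)=(\delta,q)+s_0(Pp,q).
\]
By Lemma~\ref{lem:cons}, \eqref{eq:sb} and \eqref{eq:trace},
\[
\norm{r}\le Ch\Nc,\qquad\abs{s_0(Pp,q)}\le Ch\Nc\norm{q}_0,\qquad
\bigl|\norm{\delta}_0-\eta\bigr|\le Ch\Nc .
\]
Hence \eqref{eq:schur} becomes
\begin{equation}\label{eq:sd}
\abs{\Sigma(\pi,q)+(\delta,q)}\le Ch\Nc\norm{q}_0 .
\end{equation}
The choice $q=\delta$ gives $\norm{\delta}_0\le C(\norm{\pi}_0+h\Nc)$. Together
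with the bound in \eqref{eq:schur} and $\norm{p-Pp}_0\le Ch\Nc$, this proves
\eqref{eq:e1}. In particular $\norm{\eb}_\Tc+\norm{\pi}_0\le C\Nc$.

For \eqref{eq:e2}, write $(\fb,\eb)=r(\eb)+a_0(\Pi\ub,\eb)+b(\eb,Pp)$. The error
equations give
\[
a_0(\eb,\Pi\ub)=r(\Pi\ub)+(\delta,\pi),\qquad
b(\eb,Pp)=s_0(p_\Tc,Pp)-b(\Pi\ub,Pp).
\]
The terms $r(\eb)$, $r(\Pi\ub)$ and $s_0(p_\Tc,Pp)$ are $O(h\Nc^2)$. So is
$b(\Pi\ub,Pp)$, by \eqref{eq:c2} and $(\nabla p,\ub)=0$, and so is
$(\fb,\ub-\Pi\ub)$. Using \eqref{eq:sd} with $q=\pi$, we conclude that
\[
(\fb,\ub-\ub_\Tc)=-(\delta,\pi)+O(h\Nc^2)=\Sigma(\pi,\pi)+O(h\Nc^2).
\]
Lemma~\ref{lem:stokes} and \eqref{eq:e1} now give \eqref{eq:e2}.
\end{proof}

By \eqref{eq:e2}, up to $O(h)$ the force does less work on the discrete flow
than on the true one. In this sense the defect always acts as added viscosity.
We can now state the main result.

\begin{theo}\label{thm}
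Let $\beta\in\{0,1\}$. Consider a sequence of regular orthogonal meshes with
face interpolations, such that $h_n\to0$ and $\kappa$, $R$, $\alpha$ are fixed.
Let Condition~\ref{conA} hold with a fixed $\gamma$, as it does in the cases of
Lemma~\ref{lem:cond}. Then the Rhie--Chow discretization is stable. It is
convergent if and only if
\begin{equation}\label{eq:crit}
\lim_{n\to\infty}\norm{\dev E_n}_0=0 .
\end{equation}
\end{theo}

\begin{proof}
Stability follows from Lemmas~\ref{lem:ex}, \ref{lem:stokes} and~\ref{lem:ns}.
For $\ph\in\Vc$ we have $E_n:\nabla\ph=\dev E_n:\nabla\ph$. Under
\eqref{eq:crit} the right-hand side of \eqref{eq:lim} therefore vanishes, which
proves convergence.

Suppose that \eqref{eq:crit} fails. The $E_n$ are uniformly bounded. Hence there
are a compact set $S\subset\Omega$, a trace-free matrix $T$ and a subsequence
along which $\norm{E_n:T}_{L^2(S)}$ is bounded away from zero. Take
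$\zeta\in C_c^\infty(\Omega)$ equal to one near $S$, and set
\[
\varphi_i=\frac1d\sum_j\partial_j\Bigl(\zeta\,\bigl[(T\xb)_ix_j-(T\xb)_jx_i\bigr]\Bigr).
\]
The bracket is antisymmetric, so $\ph\in\Vc$. Near $S$ we have $\ph=T\xb$. The
pair $(\ph,0)$ solves the Stokes problem with $\fb=-\nu\Delta\ph$. By
\eqref{eq:e2}, there is $c_0>0$ such that the discrete Stokes velocities satisfy
\[
(\fb,\ph-\ub_n^S)\ge c_0
\]
for all large $n$ in the subsequence. This rules out convergence for $\beta=0$.

For $\beta=1$ we use the force $t\fb$ with $t>0$, and let constants depend on
$\ph$. By \eqref{eq:p3}, every discrete solution satisfies
$\norm{\ub_n-t\ub_n^S}_0\le Ct^2$. Every weak solution $\ub$ satisfies
$\norm{\ub}_1\le Ct$. Testing \eqref{eq:weak} with $\ub-t\ph$ then gives
$\norm{\ub-t\ph}_1\le Ct^2$. Thus
\[
(\fb,\ub-\ub_n)\ge c_0t-Ct^2\ge c_0t/2
\]
for a small fixed $t$. The subsequence has accumulation points, and none of them
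is a weak solution.
\end{proof}

Criterion \eqref{eq:crit} has an analogue in another field. By \eqref{eq:EM}, on
Voronoi meshes it asks that $M_K$ tend to the identity in the mean. An isotropy
condition on the same tensor governs the convergence of discrete optimal
transport metrics \cite{gkm20}.

\section{Explicit examples}\label{sec6}

All calculations in this section are exact. The first two examples use Voronoi
meshes with the standard weights.

\subsection{Convergence to a wrong limit}\label{sec6.1}

Let $\Omega=(0,1)^2$ and $\epsilon=1/(2n+1)$. As centers we take
\[
\epsilon\bigl(i+\tfrac12,\,j+\tfrac12\bigr),\qquad0\le i,j\le2n,\quad
i,j\text{ not both odd}.
\]
The Voronoi mesh is regular, with $h=2\epsilon$ and $\kappa=1/4$. By
Lemma~\ref{lem:cond} and Theorem~\ref{thm}, the scheme is stable for all
$\alpha\le1$. Set $\chi_K=1$ if $i$ is odd, $\chi_K=-1$ if $j$ is odd, and
$\chi_K=0$ otherwise. Let $J=\operatorname{diag}(1,-1)$.

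Away from the boundary, each period cell of area $4\epsilon^2$ contains three
mesh cells.
\begin{itemize}
\item The cell with $\chi=0$ is a square of area $\epsilon^2$. It borders two
cells with $\chi=1$ horizontally and two with $\chi=-1$ vertically. These faces
have $m_\sigma=d_\sigma=\epsilon$.
\item The cells with $\chi=\pm1$ are hexagons of area $\frac32\epsilon^2$. Each
borders two squares and, diagonally, four hexagons of the opposite sign. The
diagonal faces have $m_\sigma=\epsilon/\sqrt2$ and $d_\sigma=\sqrt2\epsilon$.
\end{itemize}
For $W=0$ these data give, on all interior cells,
\begin{equation}\label{eq:lieb}
A_K=4\nu,\qquad M_K=\Id+\tfrac13\chi_KJ,\qquad E_K=\tfrac13\chi_KJ .
\end{equation}
They also give $D_\sigma=5\epsilon^2/(16\nu)$ between a square and a hexagon, and
$D_\sigma=3\epsilon^2/(8\nu)$ between two hexagons.

The Rhie--Chow term is indefinite on this mesh. Indeed, let $q=\Pi x_1$ and let
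$\eb_1$ be the first coordinate vector. Then $G_Kq=m_KM_K\eb_1$, and
\[
s_0(q,q)=\alpha\sum_K\frac{m_K^2}{A_K}\bigl(\eb_1\cdot M_K\eb_1-\abs{M_K\eb_1}^2\bigr)
=-\frac{\alpha\epsilon^2}{32\nu}+O(\epsilon^3),
\]
whereas \eqref{eq:l2} below shows that $s_0$ also takes positive values.

\begin{proposition}\label{prop:hom}
On these meshes, let $\beta\in\{0,1\}$ and $\fb\in L^2(\Omega)^2$. Every
accumulation point $\ub$ of the discrete velocities is divergence-free, lies in
$H^1_0$, and satisfies
\begin{equation}\label{eq:hom}
\nu(\nabla\ub,\nabla\ph)+\frac{\nu}{17\alpha}\,(J:\nabla\ub,\,J:\nabla\ph)
-\beta(\ub\otimes\ub,\nabla\ph)=(\fb,\ph)
\end{equation}
for all $\ph\in\Vc$. Unless $\ub=\boldsymbol0$, it is not a weak solution of
\eqref{eq:model}.
\end{proposition}

\begin{proof}
Fix $\ph\in\Vc$, and put $w=J:\nabla\ph$ and $\psi=\chi\,\Pi w\in\Hc$. For small
$\epsilon$ only interior cells are involved. By \eqref{eq:geom},
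$G_K\psi=\frac12\sum m_\sigma\chi_Lw(\xb_L)\nb_{K,\sigma}$. Opposite neighbors of
$K$ carry the same value of $\chi$. A Taylor expansion therefore gives
\begin{equation}\label{eq:l1}
G_K\psi=\epsilon^2Y_K\nabla w(\xb_K)+O(\epsilon^3),
\end{equation}
where $Y_K=J$ on squares and $Y_K=-\chi_K\Id$ on hexagons. The sum of $Y_K$ over
a period is $J$. So the bounded functions $G_K\psi/m_K$ converge weakly to
$\frac14J\nabla w$. Along a subsequence with $\ub_n\to\ub$ in $L^2$, we obtain
\[
b(\ub_n,\psi)\to\tfrac14(\ub,J\nabla w)=-\tfrac14(J:\nabla\ub,w).
\]

Next, the values of $D_\sigma$ above give
\[
\sum_{\sigma=K|L}\tau_\sigma D_\sigma(\chi_K-\chi_L)
=\Bigl(2\cdot\frac5{16}+4\cdot\frac12\cdot\frac38\cdot2\Bigr)\frac{\epsilon^2}{\nu}\chi_K
=\frac{17}{12\nu}m_K\chi_K
\]
on hexagons, and zero on squares. Also $\norm{G\psi}_*=O(\epsilon)$ by
\eqref{eq:l1}, while $\norm{Gq}_*\le C\norm{q}_0$. Hence
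\begin{equation}\label{eq:l2}
s_0(\psi,q)=\frac{17\alpha}{12\nu}(\psi,q)+O(\epsilon)\norm{q}_0
\quad\text{for all }q\in\Hc .
\end{equation}
We combine \eqref{eq:lieb}, \eqref{eq:l2} with $q=p_n$, and \eqref{eq:mass} with
$q=\psi$:
\[
(p_n,E_n:\nabla\ph)=\tfrac13(p_n,\psi)+O(\epsilon)
=\frac{4\nu}{17\alpha}\,b(\ub_n,\psi)+O(\epsilon^{1/2}).
\]
The limit is $-\frac{\nu}{17\alpha}(J:\nabla\ub,w)$, and \eqref{eq:lim} becomes
\eqref{eq:hom}.

If $\ub$ also satisfies \eqref{eq:weak}, subtracting the two equations and
testing with $\ub$ gives $J:\nabla\ub=0$. As $\nabla\cdot\ub=0$, this means
$\partial_1u_1=\partial_2u_2=0$. The boundary condition then forces
$\ub=\boldsymbol0$.
\end{proof}

\subsection{Sharpness of the relaxation threshold}\label{sec6.2}

\begin{proposition}\label{prop:sing}
Let $d=3$ and $\alpha\in(3/4,1]$. There is a Voronoi mesh of a box, with ten
cells, on which the Stokes system \eqref{eq:RC} with $W=0$ and
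$\fb=\boldsymbol0$ has a solution with nonconstant pressure.
\end{proposition}

\begin{proof}
Since $\alpha>3/4$, we can choose $\theta\in(0,\frac12)$ with
\begin{equation}\label{eq:theta}
\frac3{1+2\theta^2}>\frac{2\alpha}{2\alpha-1}.
\end{equation}
Let $0<\epsilon<\theta/4$, $\delta>0$ and
$\Omega=(-1/\theta,1/\theta)^2\times(-1-\delta,1+\delta)$. Take the two inner
centers $(\pm\epsilon,0,0)$ and the eight outer centers
$(\pm\theta,\pm\theta,\pm1)$. The cell of $(\epsilon,0,0)$ is the pyramid
\[
K=\bigl\{x_1>0,\ (\theta-\epsilon)x_1+\theta\abs{x_2}+\abs{x_3}<\tfrac12(1+2\theta^2-\epsilon^2)\bigr\}.
\]
It does not touch $\partial\Omega$ and does not depend on $\delta$. Its mirror
image $K'$ is the other inner cell. By symmetry $M_K\eb_3=\mu\eb_3$, where
$\eb_3$ is the third coordinate vector. The four slanted faces have normals
parallel to $(\theta-\epsilon,\pm\theta,\pm1)$, and the base is at distance
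$\epsilon$ from $\xb_K$. So \eqref{eq:geom} gives $\mu\to3/(1+2\theta^2)$ as
$\epsilon\to0$.

Let $q$ take the value $\operatorname{sign}(x_1)x_3$ at each center. Then
$G_Kq=-G_{K'}q=m_K\mu\eb_3$. Put $A=A_K=A_{K'}$ and $t=\nu\tau_{K|K'}$.

We first let $\delta\to0$. Each outer cell has a boundary face of area
$\theta^{-2}$ at distance $\delta$ from its center. The eight outer diagonal
entries of $\mathsf A_0$ therefore tend to infinity, while all other entries,
the cell volumes and $Gq$ converge. So $D_L\to0$ on the outer cells, and
$\mathsf A_0^{-1}$ tends to the inverse of
$\bigl(\begin{smallmatrix}A&-t\\-t&A\end{smallmatrix}\bigr)$ padded with zeros.
It follows that
\[
a_0(\zb(q),\zb(q))\to\frac{2m_K^2\mu^2}{A+t},\qquad
\ell_0(q,q)\to\frac{2m_K^2\mu}{A},\qquad
\norm{Gq}_*^2\to\frac{2m_K^2\mu^2}{A},
\]
and hence
\[
\Sigma(q,q)\to\frac{2m_K^2\mu}{A}\Bigl(\alpha-\alpha\mu+\frac{A}{A+t}\,\mu\Bigr).
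\]
As $\epsilon\to0$, we have $t\to\infty$ while $A-t$ stays bounded, so
$A/(A+t)\to\frac12$. By \eqref{eq:theta}, the bracket is negative for small
$\epsilon$. We fix first $\epsilon$ and then $\delta$ so that $\Sigma(q,q)<0$.

Ten equal slabs form another Voronoi mesh of the same box. It has $\Lambda=1$, so
its Schur complement is positive definite modulo constants, by
Lemma~\ref{lem:stokes}. Join the two sets of centers by a path of configurations
of ten distinct interior points. Along the path, cell volumes, face areas and
distances are continuous, where absent faces count with area zero. So the matrix
of $\Sigma$ is continuous as well, and its smallest eigenvalue on
$\{\sum q_K=0\}$ passes through zero. On that mesh some nonconstant $q$
satisfies $\Sigma(q,\cdot)=0$. We subtract its mean, and then $(-\zb(q),q)$ is
the required solution.
\end{proof}

\subsection{A convergent variant}\label{sec6.3}

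We call a face interpolation \emph{corrected} if
$\aver{\xb}_\sigma=\xb_\sigma$ for all $\sigma\in\Fi$. This is the usual
requirement of skewness correction, but here $G$ is changed accordingly, so that
it remains the negative transpose of the divergence.

Corrected weights exist for all small $h$, with $R$ depending only on $\Omega$.
Indeed, since $\Omega$ is Lipschitz, $\Omega\cap B(\xb_\sigma,Rh)$ contains a
ball of radius $c_\Omega Rh$. Every point of $\Omega$ is within distance $h$ of
a center. For large $R$, this ball therefore contains $d+1$ centers forming an
almost regular simplex of comparable size. The barycentric coordinates of
$\xb_\sigma$ in this simplex are bounded in terms of $c_\Omega$ and serve as
weights.

\begin{corollary}\label{cor:fix}
With corrected weights and $\alpha\le1/2$, the discretization is stable and
convergent on every sequence of regular orthogonal meshes with $h\to0$ and fixed
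$\kappa$ and $R$, for $d\in\{2,3\}$ and $\beta\in\{0,1\}$. For Stokes solutions
in $(H^2)^d\times H^1$,
\[
\norm{\ub_\Tc-\Pi\ub}_\Tc+\norm{p_\Tc-p}_0\le Ch\bigl(\norm{\ub}_2+\norm{p}_1\bigr).
\]
\end{corollary}

\begin{proof}
Here $E=0$. Apply Lemma~\ref{lem:cond}(iii), Theorem~\ref{thm} and
\eqref{eq:e1}.
\end{proof}

\section{Conclusion}\label{sec7}

For steady flow on regular orthogonal meshes, the behavior of the Rhie--Chow
method is decided by two local tensors.
\begin{itemize}
\item The tensor $M$ controls stability. With the standard weights no further
mesh condition is needed in two dimensions. In three dimensions the same is true
precisely for $\alpha\le3/4$, and for $\alpha=1$ it suffices that $\Lambda$ stay
uniformly below $2$.
\item The tensor $E$ controls convergence. If its trace-free part does not tend
to zero, refinement does not remove the error, even though the scheme is stable.
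\item Corrected weights with $\alpha\le1/2$ meet both requirements on all such
meshes.
\end{itemize}
Both tensors can be evaluated during assembly. The analysis does not cover
non-orthogonal corrections of the viscous flux, gradients that are not adjoint
to the divergence, or time-dependent flow.

\end{document}
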